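\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{No Bell Inequality Detects All Entanglement Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite state violates a Bell inequality asymptotically if a violation can be produced from some number of its copies by local operations, classical communication and postselection. Masanes showed that the CHSH inequality detects exactly the distillable states in this way, whereas inequalities with three settings already detect some bound entanglement. We show that no Bell inequality, and no finite family of them, detects all entangled states. For any given numbers of settings and outcomes of one party, we exhibit explicit entangled Werner states from which every such protocol produces a state with a local hidden state model for measurements of that size. The proof rests on a dimension-free fact: a sufficiently long composition of maps that are $2$-positive and $2$-copositive makes any given number of measurements, with given numbers of outcomes, jointly measurable.
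\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be a state on a tensor product of two finite-dimensional Hilbert spaces. We say that a state $\sigma$ is \emph{obtainable} from $\rho$ if
\begin{equation}\label{eq:obtainable}
\sigma=\sum_j (K_j\otimes K_j')\,\rho^{\otimes n}\,(K_j\otimes K_j')^*
\end{equation}
for some $n\geq1$ and some rectangular matrices $K_j$ and $K'_j$, acting on the $n$ systems of the first and of the second party respectively. This covers everything that can be prepared from copies of $\rho$ by local operations and classical communication, however small the probability of success. Following Masanes \cite{Masanes}, we say that $\rho$ violates a Bell inequality \emph{asymptotically} if some state obtainable from $\rho$ violates it.

Entangled states can satisfy every Bell inequality for projective measurements \cite{Werner}. Postselection \cite{Popescu} and tensor powers \cite{Palazuelos,CABV} can each turn a local state into a nonlocal one, and it is a standing question how much entanglement they reveal together (see \cite{Review,HQBVB}). The answer is known for the CHSH inequality, which is violated asymptotically by the distillable states and by no others \cite{Masanes}. If an auxiliary state is supplied as well, the same inequality detects every entangled state \cite{MLD}. For larger inequalities, distillability ceases to be an obstruction, since states with positive partial transpose (PPT) can be steerable \cite{MGHG} and can violate an inequality with three settings \cite{VB}. This leaves the following question: \emph{is there a Bell inequality that every entangled state violates asymptotically?} As far as we know, this has not been excluded even for inequalities with three binary measurements on each side. We show that the answer is negative.

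\subsection*{Main results on Bell inequalities:}
A \emph{scenario} is a tuple $\bk=(k_1,\dots,k_m)$ of integers $k_x\geq2$, with $m\geq2$. It describes $m$ measurements of the first party, the $x$th having $k_x$ outcomes. We set
\[
L(\bk)=\sum_{x=1}^m\lceil\log_2k_x\rceil-1 .
\]
A state $\sigma$ is \emph{$\bk$-unsteerable} \cite{WJD} if, for all POVMs $(M_{a|x})_{a\leq k_x}$, there are positive semidefinite matrices $G_{a_1,\dots,a_m}$ with
\begin{equation}\label{eq:lhs}
\Tr_1\big[(M_{a|x}\otimes I)\sigma\big]=\sum_{(a_1,\dots,a_m)\,:\,a_x=a}G_{a_1,\dots,a_m}
\qquad\text{for all }x,a .
\end{equation}
The tuple $(a_1,\dots,a_m)$ then serves as a local hidden variable. Thus $\sigma$ satisfies every Bell inequality in which the first party has the scenario $\bk$, whatever the numbers of settings and outcomes of the second party. We call $\rho$ \emph{asymptotically $\bk$-unsteerable} if all states obtainable from it are $\bk$-unsteerable.

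Let $F$ be the flip operator on $\C^d\otimes\C^d$. The Werner state
\[
\rho_{d,t}=\frac{I-tF}{d^2-td},\qquad 0\leq t\leq1,
\]
fails to be PPT, and so is entangled, as soon as $t>1/d$.

\begin{thm}\label{thm:werner}
Let $\bk$ be a scenario and $0\leq t\leq34^{-L(\bk)}$. Then $\rho_{d,t}$ is asymptotically $\bk$-unsteerable for every $d\geq2$.
\end{thm}

The range of $t$ is independent of the dimension, so it contains entangled states whenever $d>34^{L(\bk)}$.

\begin{cor}\label{cor:no-universal}
For every finite family of bipartite Bell inequalities, there is an entangled state that violates none of them asymptotically. There are both PPT and non-PPT states with this property.
\end{cor}

Theorem \ref{thm:werner} and Corollary \ref{cor:no-universal} are proved in Section \ref{sec:werner}. Our states depend on the scenario. We do not decide whether a single entangled state can be asymptotically local in all scenarios at once, and we return to this in Section \ref{sec:all-scenarios}.

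\begin{example}
For three binary measurements we have $L(2,2,2)=2$. The Werner state proportional to $1156\,I-F$ in local dimension $1157$ is therefore entangled, while no protocol on any number of its copies leads to a violation of the inequality $I_{3322}$ of \cite{CG}, or of the inequality of \cite{VB}.

The usual route to locality for a bounded number of settings does not give such a conclusion. A state with a symmetric extension to $m$ copies of the first party is local for $m$ settings \cite{TDS}, and so are its tensor powers. But a Bell pair whose first qubit is erased with probability $1-1/m$ has such an extension, and postselection recovers the Bell pair from it.
\end{example}

\subsection*{Main results on positive maps:}
Theorem \ref{thm:werner} comes from a general statement on compositions of maps, for which we need some terminology.

\begin{defn}\label{defn:compatible}
Let $(X_{a|x})_{a\leq k_x}$, for $1\leq x\leq m$, be families of positive elements of a $C^*$-algebra, all with the same sum. They are \emph{compatible} if the algebra contains positive elements $G_{a_1,\dots,a_m}$ such that $X_{a|x}$ is the sum of those with $a_x=a$, for all $x$ and $a$.
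\end{defn}

For POVMs, this is joint measurability.

\begin{thm}\label{thm:chain}
Let $\bk$ be a scenario and $L=L(\bk)$. For $1\leq j\leq L$, let $\Phi_j:\cA_{j-1}\to\cA_j$ be a $2$-positive and $2$-copositive map between finite-dimensional $C^*$-algebras. If $(X_{a|x})_{a\leq k_x}$, $1\leq x\leq m$, are families of positive elements of $\cA_0$ with the same sum, then their images under $\Phi_L\circ\dots\circ\Phi_1$ are compatible.
\end{thm}

We prove Theorem \ref{thm:chain} in Section \ref{sec:chain}. It applies in particular to PPT maps. A composition of two PPT maps need not break entanglement, although it yields no secret key \cite{OpenAI}, and no fixed number of factors is enough to break entanglement \cite{PPTk}. By Theorem \ref{thm:chain}, a fixed number of factors is enough to break steering in any given scenario.

To reach Werner states, we factor them through the fermionic Ornstein--Uhlenbeck semigroup and cut its time interval into $L$ pieces. In Section \ref{sec:clifford} we show that each piece is $2$-copositive on even elements, whatever the number of generators. The idea of doing so through a block inequality with reversed off-diagonal entries is due to Faisal \cite{Faisal}, who introduced it to prove the existence of undistillable non-PPT states. His inequality follows from a one-copy semidefinite certificate, and ours from the anticommutation relations.

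\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes conventions on positive maps and Clifford algebras. Section \ref{sec:chain} proves Theorem \ref{thm:chain}, beginning with two binary families. Section \ref{sec:clifford} supplies the maps to which we apply it; the essential estimate there is Lemma \ref{lem:reflection}. These ingredients are combined in Section \ref{sec:werner}. Section \ref{sec:questions} discusses the number of maps needed in Theorem \ref{thm:chain}, and shows that removing the dependence on $\bk$ from Theorem \ref{thm:werner} would solve a known problem on tensor powers of positive maps.

\section{Notation and preliminaries}\label{sec:notation}

All Hilbert spaces and $C^*$-algebras are finite-dimensional. Inner products are linear in the second variable. We write $M_d$ for the complex $d\times d$ matrices and $E_{ij}$ for the matrix units.

\subsection{Positive maps and steering}
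A linear map $\Phi:\cA\to\cB$ is \emph{$2$-positive} if $[\Phi(x_{ij})]_{i,j}\geq0$ for every positive $[x_{ij}]_{i,j}\in M_2(\cA)$. It is \emph{$2$-copositive} if $[\Phi(x_{ji})]_{i,j}\geq0$ for every such matrix. Both properties are preserved by composition with completely positive maps. A \emph{PPT map} is a completely positive map between matrix algebras whose composition with the transposition is also completely positive. All tensor powers of a PPT map are $2$-positive and $2$-copositive.

The \emph{steering map} of a state $\rho$ is $S_\rho(X)=\Tr_1[(X\otimes I)\rho]$. It satisfies $S_{\rho^{\otimes n}}=S_\rho^{\otimes n}$. The steering map of $\rho_{d,t}$ is a positive multiple of
\begin{equation}\label{eq:Wt}
W_t(X)=\Tr(X)I-tX .
\end{equation}

\subsection{Clifford algebras}\label{sec:prelim-clifford}
Let $H$ be a real Euclidean space. Its Clifford algebra $\cC(H)$ is the $C^*$-algebra generated by self-adjoint elements $\gamma(u)$, linear in $u\in H$, subject to
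\[
\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2\scalar uv .
\]
For an orthonormal basis $(e_j)$ we put $\gamma_j=\gamma(e_j)$. For a set $S$ of indices, $\gamma_S$ is the product of the $\gamma_j$, $j\in S$, in increasing order. The $\gamma_S$ form a basis. The coefficient of $\gamma_\emptyset=1$ defines a faithful tracial state $\tau$, and the basis is orthonormal for $\scalar\xi\eta=\tau(\xi^*\eta)$. An element is \emph{even} (\emph{odd}) if it involves only sets $S$ of even (odd) size. We write $\cC_N=\cC(\R^N)$, and $\cE_N$ for its $C^*$-subalgebra of even elements.

As a Hilbert space, we identify $\cC(H)$ with the complex exterior algebra of $H$, sending $\gamma_S$ to the exterior product $e_S$ of the $e_j$, $j\in S$. The operators $c(u)\xi=u\wedge\xi$ satisfy
\begin{equation}\label{eq:car}
\{c(u),c(v)\}=0,\qquad\{c(u)^*,c(v)\}=\scalar uv,
\end{equation}
where $\{A,B\}=AB+BA$. If $P$ denotes the parity operator $e_S\mapsto(-1)^{|S|}e_S$, one checks on basis elements that
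\begin{equation}\label{eq:left-right}
\gamma(u)\,\xi=\big(c(u)+c(u)^*\big)\xi,\qquad
\xi\,\gamma(u)=\big(c(u)-c(u)^*\big)P\xi .
\end{equation}
We write $\partial_S$ for the adjoint of $\xi\mapsto e_S\wedge\xi$. The product $\partial_{S'}\partial_S$ equals $\pm\partial_{S\cup S'}$ for disjoint sets, and vanishes otherwise.

\subsection{The Ornstein--Uhlenbeck semigroup}\label{sec:prelim-OU}
For $0\leq s<1$, define $T_s:\cC_N\to\cC_N$ by $T_s(\gamma_S)=s^{|S|}\gamma_S$; see \cite{CL} for background. These maps preserve $\cE_N$ and satisfy $T_sT_{s'}=T_{ss'}$ and $\tau(T_s(x)y)=\tau(xT_s(y))$.

We will use two dilations of $T_s$ at once. Take $H=\R^{3N}$ with orthonormal basis $(e_j,e_j',e_j'')_{j\leq N}$, and regard $\cC_N$ as the subalgebra of $\cC(H)$ generated by the $\gamma(e_j)$. Put
\begin{equation}\label{eq:uv}
u_j=se_j+\sqrt{1-s^2}\,e_j',\qquad v_j=se_j+\sqrt{1-s^2}\,e_j'' .
\end{equation}
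Each of these two families is orthonormal. Hence $\pi(\gamma_j)=\gamma(u_j)$ and $\pi'(\gamma_j)=\gamma(v_j)$ define $*$-homomorphisms $\pi,\pi':\cC_N\to\cC(H)$. Following either one by the trace-preserving conditional expectation onto $\cC_N$ gives $T_s$, which is thus unital and completely positive. Moreover,
\begin{equation}\label{eq:two-dilations}
\tau\big(w^*\pi(x)\,z\,\pi'(y)\big)=\tau\big(w^*T_s(x)\,z\,T_s(y)\big)
\qquad(w,x,y,z\in\cC_N).
\end{equation}
Indeed, in the expansion of the left-hand side each $\gamma(e_j')$ and each $\gamma(e_j'')$ occurs at most once per term, and a term in which one of them occurs has trace zero.

\section{Compositions of \texorpdfstring{$2$}{2}-positive and \texorpdfstring{$2$}{2}-copositive maps}\label{sec:chain}

\subsection{Two binary families}
The case $\bk=(2,2)$ is an operator form of Masanes's theorem, and uses the same reduction to qubits as \cite{Masanes}. Its last step is the observation from \cite{KCKL} that a positive operator on $\C^2\otimes\C^n$ which is invariant under transposition of the qubit is separable.

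\begin{lem}\label{lem:two}
Let $\Phi:\cA\to\cB$ be $2$-positive and $2$-copositive. Let $X_0,X_1,Y_0,Y_1\in\cA$ be positive, with $X_0+X_1=Y_0+Y_1$. Then there are positive $G_{ab}\in\cB$, $a,b\in\{0,1\}$, such that
\[
G_{a0}+G_{a1}=\Phi(X_a),\qquad G_{0b}+G_{1b}=\Phi(Y_b).
\]
\end{lem}

\begin{proof}
Embedding $\cA$ in a matrix algebra and composing $\Phi$ with a conditional expectation, we may assume that $\cA=M_n$. Let $A=X_0+X_1$ and write $X_0=A^{1/2}EA^{1/2}$ with $0\leq E\leq I$. Then
\[
P_0=\begin{pmatrix}E&\sqrt{E-E^2}\\ \sqrt{E-E^2}&I-E\end{pmatrix}
\quad\text{and}\quad P_1=I-P_0
\]
are projections, and $X_a=V^*P_aV$ for $V\xi=(A^{1/2}\xi,0)$. Likewise $Y_b=V^*Q_bV$ for complementary projections $Q_0,Q_1$, with the same $V$.

By Jordan's lemma (see \cite{Halmos}), $\C^{2n}$ is an orthogonal sum of subspaces of dimension one or two which reduce $P_0$ and $Q_0$, and which have orthonormal bases in which both projections are real. The conclusion of the lemma is additive over these subspaces, and it is immediate for those of dimension one. So it is enough to prove it for a $2$-positive and $2$-copositive map $\Psi:M_2\to\cB$ and for real projections $P_a,Q_b\in M_2$.

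Let $B=\Psi(E_{11})$, $D=\Psi(E_{22})$ and $C=\frac12\Psi(E_{12}+E_{21})$. Averaging the positive matrices $[\Psi(E_{ij})]$ and $[\Psi(E_{ji})]$ gives
\[
\begin{pmatrix}B&C\\C&D\end{pmatrix}\geq0 .
\]
Since $C$ is self-adjoint, it follows that $C=B^{1/2}KB^{1/2}$ and $D\geq B^{1/2}K^2B^{1/2}$ for the self-adjoint element $K=B^{-1/2}CB^{-1/2}$, the inverse being taken on the support of $B$. Let $K=\sum_\theta\theta\,\Pi_\theta$ be the spectral decomposition. For every real symmetric $M\in M_2$,
\[
\Psi(M)=\sum_\theta\big(M_{11}+2\theta M_{12}+\theta^2M_{22}\big)B^{1/2}\Pi_\theta B^{1/2}
+M_{22}\big(D-B^{1/2}K^2B^{1/2}\big).
\]
This has the form $\Psi(M)=\sum_r\scalar{\xi_r}{M\xi_r}D_r$, with unit vectors $\xi_r\in\R^2$ and positive $D_r\in\cB$ that do not depend on $M$. The elements
\[
G_{ab}=\sum_r\scalar{\xi_r}{P_a\xi_r}\scalar{\xi_r}{Q_b\xi_r}D_r
\]
have the required sums.
\end{proof}

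\subsection{Proof of Theorem \ref{thm:chain}}
In an ordered group, the Riesz refinement property for sums of two terms implies it for all finite sums (see \cite[Chapter 2]{Goodearl}). We follow this pattern. Every use of Lemma \ref{lem:two} moves us one algebra further along the chain, so we schedule these uses to overlap.

We write $\Phi$ for whichever $\Phi_j$ applies to a given element. A \emph{tree} of depth $\ell\geq0$ with \emph{root} $A\in\cA_s$, $A\geq0$, consists of positive elements
\[
X_w\in\cA_{s+|w|-1},
\]
indexed by the binary words of length $1\leq|w|\leq\ell$, such that
\[
X_0+X_1=A\quad\text{if }\ell\geq1,\qquad
X_{w0}+X_{w1}=\Phi(X_w)\quad\text{if }1\leq|w|<\ell .
\]
Its \emph{leaves} are the $X_w$ with $|w|=\ell$. When $\ell=0$, the root is the only leaf.

\begin{lem}\label{lem:trees}
Consider trees $(X_w^x)$, $1\leq x\leq m$, with a common root $A\in\cA_s$ and depths $\ell_1,\dots,\ell_m$. Let $r=\ell_1+\dots+\ell_m$, and assume that $r\geq1$ and $s+r-1\leq L$. Then the images in $\cA_{s+r-1}$ of their $m$ families of leaves are compatible.
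\end{lem}

\begin{proof}
We use induction on $r$. If $r=1$, all families but one consist of $A$ alone, and the claim is clear. Let $r\geq2$, and assume without loss of generality that $\ell_1\geq1$.

Fix $x\geq2$. We construct positive $Y_w^{x,a}\in\cA_{s+|w|}$, for $a\in\{0,1\}$ and $0\leq|w|\leq\ell_x$, starting from $Y^{x,a}_\emptyset=X^1_a$. Suppose that $|w|<\ell_x$ and that
\begin{equation}\label{eq:invariant}
Y^{x,0}_w+Y^{x,1}_w=X^x_{w0}+X^x_{w1},
\end{equation}
as is the case for the empty word. Lemma \ref{lem:two} provides positive $Y^{x,a}_{wb}\in\cA_{s+|w|+1}$ with
\begin{equation}\label{eq:split}
Y^{x,a}_{w0}+Y^{x,a}_{w1}=\Phi(Y^{x,a}_w),\qquad
Y^{x,0}_{wb}+Y^{x,1}_{wb}=\Phi(X^x_{wb}).
\end{equation}
If $|wb|<\ell_x$, the second identity is \eqref{eq:invariant} for the word $wb$, so the construction continues. It stays within the chain because $\ell_x\leq r-1$. For $x=1$ we simply put $Y^{1,a}_w=X^1_{aw}$.

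Now fix $a$. The families $(Y^{x,a}_w)_{|w|\geq1}$ are trees with the common root $\Phi(X^1_a)\in\cA_{s+1}$ and depths $\ell_1-1,\ell_2,\dots,\ell_m$. By induction, the images of their leaves in $\cA_{s+r-1}$ are compatible, say through elements $G^a_{w_1,\dots,w_m}$. Set
\[
G_{aw_1,w_2,\dots,w_m}=G^a_{w_1,\dots,w_m}.
\]
Summing with the first index fixed gives the image of $X^1_{aw_1}$. Summing with $w_x$ fixed, where $x\geq2$, gives the image of $Y^{x,0}_{w_x}+Y^{x,1}_{w_x}$. By \eqref{eq:split} this is the image of $X^x_{w_x}$ if $\ell_x\geq1$, and it is the image of $A$ if $\ell_x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $\ell_x=\lceil\log_2k_x\rceil$. After adding zeros, we may label the $x$th family by the binary words of length $\ell_x$. Let $X^x_w$ be the image in $\cA_{|w|-1}$ of the sum of those members whose label begins with $w$. These are trees with a common root in $\cA_0$, and Lemma \ref{lem:trees} applies with $s=0$ and $r=L+1$. The resulting elements $G$ vanish whenever one of their indices labels an added zero.
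\end{proof}

\section{Fermionic noise is \texorpdfstring{$2$}{2}-copositive}\label{sec:clifford}

The aim of this section is the following statement, in which the threshold does not depend on $N$.

\begin{prop}\label{prop:copositive}
If $0\leq\lambda\leq3-2\sqrt2$, then $T_\lambda:\cE_N\to\cE_N$ is $2$-copositive for every $N$.
\end{prop}

Throughout the section we use the notation of Section \ref{sec:prelim-OU} with $s=\sqrt\lambda$, and we put
\[
\mu=\frac{1-\lambda}{1+\lambda},\qquad\kappa=\frac{1+\lambda}{1-\lambda}.
\]
The assumption on $\lambda$ says that $\kappa\leq\sqrt2$. Since $\mu=1/\kappa\leq\kappa$, it gives
\begin{equation}\label{eq:threshold}
|\mu-\kappa|\leq\mu .
\end{equation}

\subsection{Operators in the commutant}
Let $\cM$ be the $*$-algebra of operators on the Hilbert space $\cC(H)$ that is spanned by the maps
\[
\xi\mapsto\pi(x)\,\xi\,\pi'(y),\qquad x,y\in\cE_N .
\]
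By \eqref{eq:left-right}, its elements are even polynomials in the operators $c(u_j)+c(u_j)^*$ and $c(v_j)-c(v_j)^*$. Define
\[
f_j=\frac{s}{\sqrt{1-s^2}}\,(e_j''-e_j'),\qquad b_j=c(e_j)+c(f_j)^* .
\]
From \eqref{eq:car} and \eqref{eq:uv} we get
\begin{align*}
\{b_j,c(u_l)+c(u_l)^*\}&=\scalar{f_j}{u_l}+\scalar{e_j}{u_l}=0,\\
\{b_j,c(v_l)-c(v_l)^*\}&=\scalar{f_j}{v_l}-\scalar{e_j}{v_l}=0 .
\end{align*}
Hence $b_j$ commutes with $\cM$, and so does $b_j^*$. Since $1+\|f_j\|^2=\kappa$, we also have
\begin{equation}\label{eq:car-b}
\{b_j,b_l\}=0,\qquad\{b_j^*,b_l\}=\kappa\,\delta_{jl}.
\end{equation}
For $z=\sum_Sz_S\gamma_S\in\cC_N$, let $h(z)=\sum_Sz_Sb_S$, where $b_S$ is the product of the $b_j$, $j\in S$, in increasing order. The operators $c(f_j)^*$ vanish on $\cC_N$, and therefore
\begin{equation}\label{eq:vacuum}
h(z)1=z .
\end{equation}

We need the following form of Wick's formula. To make the signs easy to check, we include a proof.

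\begin{lem}\label{lem:wick}
If $z,w\in\cC_N$ have parities $p,q\in\{0,1\}$, then
\[
h(z)h(w)^*=(-1)^{pq}\sum_{S\subset\{1,\dots,N\}}(-\kappa)^{|S|}\,h(\partial_Sw)^*h(\partial_Sz).
\]
\end{lem}

\begin{proof}
The formula holds for scalars, and we add one generator at a time. Suppose that it holds for a pair $(z,w)$ of parities $p,q$ which does not involve $e_1$. By sesquilinearity and by taking adjoints, it is enough to deduce it for the pairs $(e_1\wedge z,w)$ and $(e_1\wedge z,e_1\wedge w)$. Write $b=b_1$, $Z_S=h(\partial_Sz)$ and $W_S=h(\partial_Sw)$. All sums below run over sets $S$ not containing $1$.

For the first pair, moving $b$ past $W_S^*$ produces the sign $(-1)^{q+|S|}$, so that
\[
b\,h(z)h(w)^*=(-1)^{(p+1)q}\sum_S(-\kappa)^{|S|}\,W_S^*\,(-1)^{|S|}bZ_S .
\]
This is the claimed formula, because $h(\partial_S(e_1\wedge z))=(-1)^{|S|}bZ_S$ and sets containing $1$ contribute nothing.

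For the second pair, \eqref{eq:car-b} gives
\begin{align*}
b\,h(z)h(w)^*b^*&=(-1)^{p+q}(\kappa-b^*b)\,h(z)h(w)^*\\
&=(-1)^{(p+1)(q+1)}\sum_S(-\kappa)^{|S|}\,W_S^*(b^*b-\kappa)Z_S .
\end{align*}
The part with $b^*b$ is the term of the claimed formula indexed by $S$, and the part with $-\kappa$ is the term indexed by $S\cup\{1\}$.
\end{proof}

\subsection{A reversed block inequality}
The next lemma moves a vector from one side of the inner product to the other, without increasing any positive quadratic form that comes from $\cM$.

\begin{lem}\label{lem:reflection}
For every $z\in\cE_N$ there is $\zeta\in\cC(H)$ such that
\begin{align}
\scalar{1}{X\zeta}&=\scalar{z}{X1}&&\text{for all }X\in\cM,\label{eq:swap}\\
\scalar{\zeta}{A\zeta}&\leq\scalar{z}{Az}&&\text{for all positive }A\in\cM.\label{eq:dominate}
\end{align}
\end{lem}

\begin{proof}
Take $\zeta=h(z)^*1$. As $h(z)^*$ commutes with $\cM$, \eqref{eq:swap} follows from \eqref{eq:vacuum}. Let $A\in\cM$ be positive. The same commutation and Lemma \ref{lem:wick} give
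\begin{equation}\label{eq:alternating}
\scalar\zeta{A\zeta}=\scalar{1}{A\,h(z)h(z)^*1}
=\sum_S(-\kappa)^{|S|}\scalar{\partial_Sz}{A\,\partial_Sz}.
\end{equation}

We now split off the part of $e_j$ that $\cM$ does not see. Let $H_0\subset H$ be the span of all $u_j$ and $v_j$. The orthogonal projection of $e_j$ onto $H_0$ is
\[
g_j=\frac{s}{1+s^2}(u_j+v_j).
\]
The vectors $n_j=e_j-g_j$ are orthogonal to $H_0$ and to each other, and $\|n_j\|^2=\mu$. For $w\in\cC_N$, viewed in the exterior algebra, let $\widehat w$ be obtained by replacing each $e_j$ with $g_j$. Expanding $e_j=n_j+g_j$ gives
\[
w=\sum_Sn_S\wedge\widehat{\partial_Sw},
\]
where $n_S$ is the exterior product of the $n_j$, $j\in S$. The operator $A$ commutes with every $c(n_j)$ and preserves the exterior algebra of $H_0$. Writing $Q(w)=\scalar{\widehat w}{A\widehat w}\geq0$, we obtain
\begin{equation}\label{eq:positive-expansion}
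\scalar w{Aw}=\sum_S\mu^{|S|}\,Q(\partial_Sw).
\end{equation}

Insert \eqref{eq:positive-expansion}, with $w=\partial_Sz$, into \eqref{eq:alternating}. This yields
\[
\scalar\zeta{A\zeta}
=\sum_{S\cap S'=\emptyset}(-\kappa)^{|S|}\mu^{|S'|}\,Q(\partial_{S\cup S'}z)
=\sum_U(\mu-\kappa)^{|U|}\,Q(\partial_Uz).
\]
By \eqref{eq:threshold}, the last sum is at most $\sum_U\mu^{|U|}Q(\partial_Uz)$, which equals $\scalar z{Az}$ by \eqref{eq:positive-expansion}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:copositive}}
Let $[x_{ij}]\in M_2(\cE_N)$ be positive, and put $x_{ij}'=T_s(x_{ij})$. By continuity we may assume that $x_{22}$, and hence $x'_{22}$, is invertible. For a positive $y\in\cE_N$, define $X_{ij}\in\cM$ by $X_{ij}\xi=\pi(x_{ij})\,\xi\,\pi'(y)$. The operator matrix $[X_{ij}]$ is positive.

Let $z\in\cE_N$, and let $\zeta$ be given by Lemma \ref{lem:reflection}. Testing $[X_{ij}]$ on the vector $(1,\zeta)$, and then using \eqref{eq:swap}, \eqref{eq:dominate} and \eqref{eq:two-dilations}, we find
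\begin{align*}
0&\leq\scalar1{X_{11}1}+2\operatorname{Re}\scalar1{X_{12}\zeta}+\scalar\zeta{X_{22}\zeta}\\
&\leq\scalar1{X_{11}1}+2\operatorname{Re}\scalar z{X_{12}1}+\scalar z{X_{22}z}\\
&=\tau\big((x_{11}'+z^*x_{12}'+x_{21}'z+z^*x_{22}'z)\,T_s(y)\big).
\end{align*}
Choose $z=-(x'_{22})^{-1}x'_{12}$ and put $R=x_{21}'(x_{22}')^{-1}x_{12}'$. The inequality becomes $\tau(T_s(x_{11}'-R)\,y)\geq0$. It holds for every positive $y\in\cE_N$, so that
\[
T_s(R)\leq T_s(x_{11}')=T_\lambda(x_{11}).
\]
On the other hand, the matrix $\left(\begin{smallmatrix}R&x_{21}'\\x_{12}'&x_{22}'\end{smallmatrix}\right)$ is positive by the definition of $R$. Applying the completely positive map $T_s$ to its entries, we conclude that
\[
\begin{pmatrix}T_\lambda(x_{11})&T_\lambda(x_{21})\\T_\lambda(x_{12})&T_\lambda(x_{22})\end{pmatrix}
\geq
\begin{pmatrix}T_s(R)&T_s(x_{21}')\\T_s(x_{12}')&T_s(x_{22}')\end{pmatrix}\geq0 .
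\]
This proves the proposition.\qed

\begin{cor}\label{cor:tensor}
If $0\leq\lambda\leq3-2\sqrt2$, then every tensor power of $T_\lambda:\cE_N\to\cE_N$ is $2$-positive and $2$-copositive.
\end{cor}

\begin{proof}
Divide the generators of $\cC_{nN}$ into $n$ groups of size $N$. Even elements belonging to different groups commute. Multiplication therefore identifies $\cE_N^{\otimes n}$ with a $C^*$-subalgebra of $\cE_{nN}$. This subalgebra is invariant under $T_\lambda$, which acts on it as $T_\lambda^{\otimes n}$.
\end{proof}

\section{Asymptotically unsteerable states}\label{sec:werner}

\subsection{A sufficient condition}
Theorem \ref{thm:chain} places no restriction on the common sum of the families. This is what allows us to handle postselection.

\begin{lem}\label{lem:criterion}
Let $\bk$ be a scenario, $L=L(\bk)$, and let $\rho$ be a state. Suppose that for every $n$ there is a factorization
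\[
S_\rho^{\otimes n}=\Xi\circ\Phi_L\circ\dots\circ\Phi_1\circ\Theta
\]
in which $\Theta$ and $\Xi$ are positive, and each $\Phi_j$ is $2$-positive and $2$-copositive. Then $\rho$ is asymptotically $\bk$-unsteerable.
\end{lem}

\begin{proof}
Let $\sigma$ be as in \eqref{eq:obtainable} and let $(M_{a|x})$ be POVMs. Then
\[
\Tr_1\big[(M_{a|x}\otimes I)\sigma\big]=\sum_jK_j'\,S_\rho^{\otimes n}\big(K_j^*M_{a|x}K_j\big)\,K_j'^{\,*}.
\]
For fixed $j$, the families $(\Theta(K_j^*M_{a|x}K_j))_a$ are positive and have the common sum $\Theta(K_j^*K_j)$. By Theorem \ref{thm:chain}, their images under $\Phi_L\circ\dots\circ\Phi_1$ are compatible, say through elements $G^j_{a_1,\dots,a_m}$. The matrices $\sum_jK_j'\,\Xi(G^j_{a_1,\dots,a_m})\,K_j'^{\,*}$ satisfy \eqref{eq:lhs}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:werner}}
In $\cC_{2d}$, let $\psi_j=\frac12(\gamma_{2j-1}+\mathrm{i}\gamma_{2j})$ for $1\leq j\leq d$. Define $\alpha,\beta:M_d\to\cE_{2d}$ by
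\[
\alpha(E_{ij})=\psi_i^*\psi_j,\qquad\beta(E_{ij})=\psi_i\psi_j^* .
\]
The Choi matrices of these maps are positive, so both are completely positive. So is the map $\beta^\dagger:\cE_{2d}\to M_d$ defined by $\Tr(\beta^\dagger(x)Y)=\tau(x\beta(Y))$.

The element $\psi_i^*\psi_j-\frac12\delta_{ij}$ is a combination of monomials $\gamma_S$ with $|S|=2$, and the anticommutation relations give
\[
\tau(\psi_k\psi_l^*)=\tfrac12\delta_{kl},\qquad
\tau(\psi_i^*\psi_j\psi_k\psi_l^*)=\tfrac14(\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}).
\]
Consequently $4\,\tau\big(T_{\sqrt t}(\alpha(E_{ij}))\,\beta(E_{kl})\big)=\delta_{ij}\delta_{kl}-t\,\delta_{ik}\delta_{jl}$. In terms of the map \eqref{eq:Wt} and the transposition $\vartheta$ of $M_d$, this reads
\begin{equation}\label{eq:factorization}
W_t=4\,\vartheta\circ\beta^\dagger\circ T_{\sqrt t}\circ\alpha .
\end{equation}

Let $L=L(\bk)$ and $\lambda=t^{1/(2L)}$, so that $T_{\sqrt t}$ is the composition of $L$ copies of $T_\lambda$. Since $(3+2\sqrt2)^2=17+12\sqrt2<34$, we have $\lambda\leq34^{-1/2}<3-2\sqrt2$. Taking tensor powers in \eqref{eq:factorization} gives
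\[
W_t^{\otimes n}=\big(4^n\,\vartheta^{\otimes n}\circ(\beta^\dagger)^{\otimes n}\big)
\circ\underbrace{T_\lambda^{\otimes n}\circ\dots\circ T_\lambda^{\otimes n}}_{L\text{ times}}
\circ\,\alpha^{\otimes n}.
\]
The two outer maps are positive, because $\vartheta^{\otimes n}$ is the transposition of $M_d^{\otimes n}$. The maps in the middle are covered by Corollary \ref{cor:tensor}. The theorem now follows from Lemma \ref{lem:criterion}.\qed

\subsection{Proof of Corollary \ref{cor:no-universal}}
Choose a scenario $\bk$ that is large enough for the first party in each of the given inequalities, and let $L=L(\bk)$. No asymptotically $\bk$-unsteerable state violates any of them asymptotically. By Theorem \ref{thm:werner}, a non-PPT example is $\rho_{d,t}$ with $t=34^{-L}$ and $d=34^L+1$.

For a PPT example we use the following result of \cite{PPTk}: for every $L$ there are a dimension $d$ and a PPT channel $\Phi:M_d\to M_d$ whose $L$-fold composition $\Phi^L$ is not entanglement breaking. The normalized Choi matrix $\rho$ of $\Phi^L$ is then PPT and entangled. Its steering map is $d^{-1}\Phi^L\circ\vartheta$, so Lemma \ref{lem:criterion} applies with $\Theta=\vartheta^{\otimes n}$ and $\Phi_j=\Phi^{\otimes n}$.\qed

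\section{Further questions and partial answers}\label{sec:questions}

\subsection{How many maps are needed?}
For three binary families, Theorem \ref{thm:chain} uses two maps. One would not suffice: the steering map of the PPT state of \cite{VB} is $2$-positive and $2$-copositive, and that state violates a Bell inequality in which one party has three binary measurements. The number of maps must also grow with the number of families.

\begin{prop}
If the conclusion of Theorem \ref{thm:chain} holds for $m$ binary families and all compositions of $L$ maps of the kind considered there, then $L\geq\log m/(2\log34)$.
\end{prop}

\begin{proof}
The elements $B_x=\mathrm{i}\gamma_x\gamma_{m+1}\in\cE_{m+1}$, $1\leq x\leq m$, are anticommuting self-adjoint unitaries. Apply $L$ copies of $T_\lambda$, with $\lambda=34^{-1/2}$, to the families $\frac12(1\pm B_x)$. Compatibility of the images gives positive elements $G_\varepsilon$, $\varepsilon\in\{\pm1\}^m$, with sum $1$ and $\sum_\varepsilon\varepsilon_xG_\varepsilon=34^{-L}B_x$. Since $(\sum_x\varepsilon_xB_x)^2=m$,
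\[
34^{-L}m=\sum_\varepsilon\tau\Big(G_\varepsilon\sum_x\varepsilon_xB_x\Big)\leq\sqrt m .\qedhere
\]
\end{proof}

We do not know where the optimal number lies between this logarithmic bound and $m-1$.

\subsection{Can one state serve for all scenarios?}\label{sec:all-scenarios}
It is conceivable that Theorem \ref{thm:werner} holds for some $t>0$ that is independent of $\bk$. Proving this would answer a question of M\"uller-Hermes, Reeb and Wolf \cite{MRW}, who asked for a map that is neither completely positive nor completely copositive and whose tensor powers are all positive. The link is provided by the monogamy of entanglement.

\begin{prop}\label{prop:all}
Suppose that $\rho^{\otimes n}$ is $\bk$-unsteerable for all $n$ and all $\bk$. Then $(S_\rho^{\otimes p}\otimes S_\rho^{\otimes p})(E)$ is separable between the two groups of $p$ factors, for every $p\geq1$ and every $E\geq0$.
\end{prop}

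\begin{proof}
Replacing $\rho$ by $\rho^{\otimes p}$ and rescaling $E$, we may assume that $p=1$ and $E\leq I$. Let $V$ be a self-adjoint matrix with nonnegative expectation in all separable states. Let $\varepsilon_q\geq0$ be the least number such that $\Tr(V\omega)\geq-\varepsilon_q$ for all states $\omega$ with a symmetric extension to $q$ copies of the second system. States that have such extensions for all $q$ are separable \cite{DPS}, so $\varepsilon_q\to0$ by compactness.

Take $2n$ copies of $\rho$, labelled $i$ and $i'$ for $i\in\mathbb{Z}/n\mathbb{Z}$. For the setting $x\in\mathbb{Z}/n\mathbb{Z}$, the first party measures $(E,I-E)$ on every pair $(i,(i+x)')$, and reports the set $J$ of those $i$ for which the result was $E$. Denote by $\sigma_{J|x}$ the left-hand side of \eqref{eq:lhs} for these measurements, and by $V_{i,j'}$ the matrix $V$ acting on the pair $(i,j')$ of the second party. Then
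\[
\sum_x\sum_J\sum_{i\in J}\Tr\big(V_{i,(i+x)'}\,\sigma_{J|x}\big)=n^2\Tr\big(V\,S_\rho^{\otimes2}(E)\big).
\]
By \eqref{eq:lhs}, the left-hand side is a convex combination of numbers
\[
\sum_i\sum_{x\,:\,i\in J_x}\Tr\big(V_{i,(i+x)'}\,\omega\big),
\]
where $\omega$ is a state and the $J_x$ are sets. Suppose that the inner sum has $q\geq1$ terms. The average of the $q$ corresponding marginals of $\omega$ has a symmetric extension to $q$ copies, so this sum is at least $-q\varepsilon_q$. Hence
\[
\Tr\big(V\,S_\rho^{\otimes2}(E)\big)\geq-\frac1n\max_{q\leq n}q\varepsilon_q ,
\]
and the right-hand side tends to zero. As $V$ was arbitrary, $S_\rho^{\otimes2}(E)$ is separable.
\end{proof}

If $\rho_{d,t}$ satisfied the hypothesis of Proposition \ref{prop:all}, then every tensor product of copies of $W_t$ and $\vartheta\circ W_t$ would be positive. (Unequal numbers of copies are handled by padding the input with identity matrices.) All tensor powers of
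\[
X\mapsto\Tr(X)I-\tfrac t2\,(X+X^{T})
\]
would then be positive. For $t(d+1)>2$, this map is neither completely positive nor completely copositive.

\end{document}
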